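\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\fl{{\mathfrak l}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\def\floor#1{{\lfloor #1 \rfloor}}

\title[On iteration of Cox rings in higher complexity]%
{On iteration of Cox rings in higher complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

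\begin{document}

\begin{abstract}
We extend the Hausen--Wrobel criterion for iteration of Cox rings
from complexity one to general arrangement varieties of any complexity.
For one explicit family of exponents in complexity two, the arrangement
is assumed to be very general.
As a consequence, we determine all Pham--Brieskorn surfaces that are
Mori dream spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety with only constant invertible
functions, finitely generated divisor class group and finitely generated
Cox ring $R$; see~\cite{ADHL} for the background.
The total coordinate space $X_1 := \Spec R$ is again a normal variety,
and one may try to form its total coordinate space $X_2$, and so on.
As in~\cite{ABHW,HW}, the variety $X$ is said to admit
\emph{iteration of Cox rings} if this process arrives at a factorial
variety $X_p$.

Spherical varieties~\cite{Ga}, almost homogeneous varieties of complexity
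one~\cite{Ve} and varieties of Fano type~\cite{Br,BM} are known to admit
iteration of Cox rings. For torus actions of complexity one, Hausen and
Wrobel~\cite{HW} found a numerical condition which is both necessary and
sufficient. Our aim is to give such a condition in higher complexity.

The higher complexity counterparts of the rational varieties with a torus
action of complexity one are the \emph{general arrangement varieties} of
Hausen, Hische and Wrobel~\cite{HHW}. Their Cox rings look as follows.
Fix $r \ge c \ge 1$ and a list $A = (t_0,\ldots,t_r)$ of linear forms
on $\CC^{c+1}$, any $c+1$ of which are linearly independent.
With monomials $T_i^{l_i} = T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}}$,
where $n_i, l_{ij} \ge 1$, and further variables $S_1,\ldots,S_m$, set
$$
R \ = \ \CC[T_{ij},S_k] \, / \,
\bigl\langle b_0T_0^{l_0} + \ldots + b_rT_r^{l_r}; \
b \in \CC^{r+1}, \ b_0t_0 + \ldots + b_rt_r = 0 \bigr\rangle .
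$$
We call any variety with such a Cox ring a general arrangement variety
of complexity~$c$. Put $\fl_i := \gcd(l_{i1},\ldots,l_{in_i})$ and
$\fl := (\fl_0,\ldots,\fl_r)$. A tuple $d = (d_0,\ldots,d_r)$ of positive
integers is called \emph{hyperplatonic} if
$$
d_0^{-1} + \ldots + d_r^{-1} \ > \ r-c .
$$
For $c=1$, iteration of Cox rings is possible if and only if $R$ is
factorial or $\fl$ is hyperplatonic. This is~\cite[Thm.~1.1]{HW},
in the formulation given in~\cite{Wr}.

In complexity two, the tuple $\fl$ has to be replaced by a smaller one.
For any tuple~$d$ consider the finite group
$$
M(d) \ := \ \{\alpha \in (\QQ/\ZZ)^{r+1}; \
d_i\alpha_i = 0 \text{ for all } i, \
\alpha_0 + \ldots + \alpha_r = 0\}.
$$
We represent the entries $\alpha_i$ by numbers in $[0,1)$.
The \emph{conjugates} of $\alpha$ are the $k\alpha$ with $k$ prime to
the order of $\alpha$. Call $\alpha$ \emph{balanced} if it has exactly
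four nonzero entries and the entries of each conjugate sum up to $2$;
this is the condition describing the Hodge classes of Fermat
surfaces~\cite{Sh}. The \emph{core} of $d$ is the tuple
$e = (e_0,\ldots,e_r)$ given by
$$
e_i \ := \ \lcm(\text{order of } \alpha_i; \
\alpha \in M(d) \text{ balanced}),
$$
the empty $\lcm$ being one. The group $M(d)$ depends only on the
\emph{reduced tuple} $\bar d$ with entries
$\bar d_i := \gcd(d_i, \lcm(d_j; \, j \ne i))$.
Divisibility of tuples is meant entrywise, and in comparisons with
explicit tuples we allow reordering and adding entries equal to one.
Finally, call $d$ \emph{exceptional} if
$$
\bar d \ = \ (q_1 \cdots q_s, \, q_1, \ldots, q_s), \qquad s \ge 4,
$$
with pairwise coprime $q_i > 1$ whose smallest prime factors $p_i$
satisfy $p_1^{-1} + \ldots + p_s^{-1} > 1$.
The first example is $(210,2,3,5,7)$.

\begin{theorem}
\label{thm:main}
Let $X$ be a general arrangement variety of complexity two.
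If $\fl$ is exceptional, assume that $A$ is very general.
Then the following conditions are equivalent.
\begin{enumerate}
\item
Iteration of Cox rings is possible for $X$.
\item
The core of $\fl$ is hyperplatonic.
\item
The core of $\fl$ divides one of the following tuples, where $n \ge 2$:
\begin{gather*}
(2,2,n,n), \quad (2,3,4,12), \quad (2,3,5,30), \quad (2,3,6,6),
\quad (2,4,4,4),
\\
(3,3,3,3), \quad (3,3,4,4), \quad (3,3,5,5),
\quad (2,2,2,2,2), \quad (2,2,2,3,3).
\end{gather*}
\end{enumerate}
\end{theorem}

The implication ``(i)$\Rightarrow$(ii)'' holds for every $A$.
Exceptional tuples always satisfy~(ii). For them, the assumption on $A$
serves only to exclude a jump of the Picard number of a certain surface;
we do not know whether such a jump ever occurs.

The next statement settles all higher complexities and bounds the number
of steps. It rests on classical facts on complete intersections.
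Denote by $Y(d)$ the abelian cover of $\PP_c$, branched along the
hyperplanes $V(t_i)$, with character group~$M(d)$; see
Construction~\ref{constr:cover}.

\begin{theorem}
\label{thm:reduction}
Let $X$ be a general arrangement variety of complexity $c \ge 2$.
\begin{enumerate}
\item
For $c \ge 3$, the variety $X_1$ is factorial. In particular,
$X$ admits iteration of Cox rings.
\item
For $c = 2$, the group $\Cl(X_1)$ is free of rank $\rho(Y(\fl))-1$,
and $X$ admits iteration of Cox rings if and only if $Y(\fl)$ is a
Mori dream surface. In this case, $X_2$ is factorial.
\end{enumerate}
\end{theorem}

Thus the main task is to decide which of the surfaces $Y(d)$, most of
them with ample canonical class, have a finitely generated Cox ring.
The case of a single relation reads as follows.

\begin{corollary}
\label{cor:PB}
The surface
$\Proj \, \CC[x_0,\ldots,x_3]/\langle x_0^{d_0} + \ldots + x_3^{d_3}\rangle$
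is a Mori dream space if and only if the core $e$ of $d$ satisfies
$e_0^{-1} + \ldots + e_3^{-1} > 1$.
\end{corollary}

For equal exponents, this contains the recent theorem of Fallucca,
Pignatelli and Polizzi~\cite[Thm.~6.5]{FPP} that Fermat surfaces of
degree at least four are not Mori dream spaces.

Complexity two shows features that are absent in complexity one.
The tuple $\fl = (4,9,25,900)$ is not hyperplatonic and gives
$\Cl(X_1) = \ZZ^8$, but its core is $(2,3,5,30)$ and so iteration is
possible. For $\fl = (3,3,7,7)$, the variety $X_1$ is rational with
$\Cl(X_1) = \ZZ^{12}$, but its Cox ring is not finitely generated.

\tableofcontents

\section{Proof of Theorem~\ref{thm:reduction}}

We compare $X_1$ with a cone over $Y(\fl)$. Passing from a total
coordinate space to a torus quotient is an idea taken
from~\cite{HS,HW,Br}. We use that the rings $R$ of the introduction
are integral normal complete intersections for all $c \ge 1$;
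see~\cite{HHW}. They admit a positive grading and thus have only
constant units.

\begin{construction}
\label{constr:cover}
Let $M \subseteq (\QQ/\ZZ)^{r+1}$ be a finite group of tuples with sum
zero. Lifting $\alpha \in M$ to a rational tuple with sum zero, we obtain
a monomial $t^\alpha$ in the $t_i$, well defined up to a rational function
on $\PP_c$. Let $Y_M$ be the normalization of $\PP_c$ in the field
generated by the $t^\alpha$. This is a Galois cover with character
group $M$. Set $Y(d) := Y_{M(d)}$. Moreover, let
$$
Z(d) \ \subseteq \ \CC^{r+1}
$$
be defined by the equations $\sum b_ix_i^{d_i} = 0$, where
$\sum b_it_i = 0$. This is a complete intersection of dimension $c+1$.
It is smooth outside the origin, because at most $c$ coordinates vanish
at any other point. With the weights $\lcm(d_0,\ldots,d_r)/d_i$, one has
$Y(d) = (Z(d) \setminus \{0\})/\CC^*$.
\end{construction}

\begin{lemma}
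\label{lem:flat}
Let $c \ge 2$, let $d$ be the reduced tuple of $\fl$ and set $Z := Z(d)$.
Then the morphism $X_1 \to Z$ given by $x_i = T_i^{l_i/d_i}$ is faithfully
flat and induces an isomorphism $\Cl(Z) \to \Cl(X_1)$.
\end{lemma}

\begin{proof}
The morphism arises by base change from a faithfully flat monomial map
of affine spaces. Each $T_{ij}$ is prime in $R$, since
$R/\langle T_{ij} \rangle$ is a ring of the same kind, of complexity $c-1$,
for the arrangement induced on $V(t_i)$. Likewise the $x_i$ are prime.
So the divisor class groups do not change if we pass to the open subsets
$X_1^0$ and $Z^0$ where these functions are invertible.

Consider the homomorphism of tori sending $(T_{ij})$ to
$[T_0^{l_0}, \ldots, T_r^{l_r}] \in \PP_r$. The saturation of the
character lattice of the target in that of the source is
$$
\{u \in \QQ^{r+1}; \ \fl_iu_i \in \ZZ, \ u_0 + \ldots + u_r = 0\}.
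$$
Hence $X_1^0$ is the product of a torus, $\CC^m$ and the part
$Y^0 \subseteq Y(\fl)$ lying over the complement of the arrangement.
In the same way, $Z^0 = Y^0 \times \CC^*$. Our morphism commutes with the
projections to $Y^0$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $Z$ be as in Lemma~\ref{lem:flat}. Since $Z$ is a quasicone, $\Cl(Z)$
equals the local class group at the vertex. By Grothendieck's
theorem~\cite[Exp.~XI, Cor.~3.14]{SGA2}, a local complete intersection
ring which is regular in codimension at most three is factorial.
This proves~(i).

Let $c=2$ and $Y := Y(d)$. As $d$ is reduced, any $r$ of the weights are
coprime. Thus $Z \setminus \{0\} \to Y$ is a principal $\CC^*$-bundle in
codimension one, and $\Cl(Z) = \Cl(Y)/\ZZ h$ holds with an ample class $h$.
The surface $Y$ is a finite quotient of a smooth complete intersection
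$Y(N,\ldots,N) \subseteq \PP_r$, so $\Cl(Y)$ is finitely generated.
The link of a three-dimensional isolated complete intersection singularity
is simply connected~\cite{Ha}. Therefore $\Cl(Z)$ is torsion free;
compare also~\cite{Fl}. Writing $\Cl(Y) = \ZZ h \oplus \Cl(Z)$, we see
that $Y$ and $Z$ have the same Cox ring $\mathcal R$.

By Lemma~\ref{lem:flat} and flat base change, the Cox ring of $X_1$ is
$\mathcal R \otimes_{\OO(Z)} R$. By faithful flatness, it is finitely
generated if and only if $\mathcal R$ is. Finally, the Cox ring of a
variety with free divisor class group is factorial~\cite{ADHL}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for a single relation}
\label{sec:four}

From now on, $c=2$. The surfaces $Y_M$ have quotient singularities and
finitely generated divisor class group.
Given $A$, we call a tuple $d$ \emph{admissible} if $Y(d)$ is a Mori
dream surface. We begin with facts that hold for any number of lines.

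\begin{remark}
\label{rem:mds}
A surface $Y_M$ is a Mori dream surface if and only if its effective cone
is rational polyhedral and every nef divisor is
semiample~\cite[Cor.~2.6]{AHL}.
\begin{enumerate}
\item
Let $M' \subseteq M$. If $Y_M$ is a Mori dream surface, then so is its
image $Y_{M'}$; see~\cite[Thm.~1.1]{Ok}. In particular, divisors of
admissible tuples are admissible. By the above criterion, the converse
holds if $Y_M$ and $Y_{M'}$ have the same Picard number.
\item
If $d$ is hyperplatonic, then the ramification formula shows that $Y(d)$
is a log terminal del Pezzo surface. Hence $d$ is
admissible~\cite[Cor.~1.3.2]{BCHM}.
\end{enumerate}
\end{remark}

\begin{remark}
\label{rem:hodge}
Choose $N$ with $NM = 0$ and set $F_N := Y(N,\ldots,N) \subseteq \PP_r$.
The Galois group decomposes $H^2(F_N,\CC)$ into eigenspaces $H_\alpha$,
and $H^2(Y_M,\CC)$ is the sum of those with $\alpha \in M$. The space $H_0$
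is spanned by an ample class. Each $H_\alpha$ is pulled back from a cover
branched only along the lines $V(t_i)$ with $\alpha_i \ne 0$.
It vanishes if $\alpha$ has two or three nonzero entries.
If $\alpha$ has four nonzero entries, then $H_\alpha$ is one-dimensional,
and it lies in the span of the divisor classes if and only if $\alpha$ is
balanced; see~\cite{Sh}.
\end{remark}

For a given $\alpha$, we write $o_i$ for the order of $\alpha_i$.
By the Chinese remainder theorem, entries whose orders have pairwise
greatest common divisors at most two can be conjugated independently.
Any three nonzero entries of a balanced element have sum greater than one.

\begin{lemma}
\label{lem:star}
If $d_1,\ldots,d_r$ are pairwise coprime, then the core of $d$ divides
$(30,2,3,5)$.
\end{lemma}

\begin{proof}
A balanced $\alpha$ has three nonzero entries of positive index, and we
may conjugate them to $1/o_i$. So their orders are $2,3,5$. The fourth
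nonzero entry has order $30$ and thus index zero. The other three positions
are determined by $d$.
\end{proof}

All our obstructions come from the following lemma. Counting fibre
components as in~(i) is the method of~\cite{FPP}. The idea behind~(ii)
goes back to Zariski's example of a nef divisor which is not
semiample~\cite{Za}.

\begin{lemma}
\label{lem:test}
Let $Y = Y_M$ be a Mori dream surface.
\begin{enumerate}
\item
If $F \ne 0$ is a nef class with $F^2 = 0$, then $F^\perp$ is spanned by
the irreducible curves $C$ with $F \cdot C = 0$.
\item
Let $E \subseteq Y$ be a connected reduced curve and $D$ a divisor such
that $E \cdot C \le 0$ and $D \cdot C = 0$ hold for all components $C$
of $E$. Then there are $\nu > 0$ and a rational function $\varphi$ with
divisor $\nu D$ on a Zariski neighbourhood of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(i), the class $F$ spans an extremal ray of the nef cone by the Hodge
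index theorem. So $F^\perp$ cuts out a facet of the polyhedral effective
cone.

In~(ii), the intersection form on the components of $E$ is negative
semidefinite. Suppose first that it is definite. Given an ample $B$, there
is an effective $\QQ$-divisor $E'$ supported on $E$ such that $B+E'$ is
orthogonal to all components of $E$. For small rational $\varepsilon > 0$,
both $B+E'$ and $B+\varepsilon D+E'$ are nef, hence semiample, and the
associated morphisms contract $E$. So multiples of both are principal
near $E$.

Otherwise, there is an effective divisor $F$ with support $E$ which is
orthogonal to all components of $E$. It is semiample, so $E$ is the support
of a fibre of a fibration $Y \to \PP_1$. By~(i), $D$ is $\QQ$-linearly
equivalent to a vertical divisor. The part of the latter supported on $E$
is a multiple of the fibre by Zariski's lemma, and thus can be moved
off $E$.
\end{proof}

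For the rest of this section, $r=3$. Up to isomorphism there is only one
arrangement, and we may scale the $t_i$ as is convenient.

\begin{construction}
\label{constr:lines}
Let $a,b \ge 2$ and let $M$ contain $(1/a,-1/a,0,0)$ and $(0,0,1/b,-1/b)$.
Write $F_N = V(x_0^N-x_1^N+x_2^N-x_3^N)$. Given a set $S$ of $s \ge 1$
roots of unity of order dividing $a$ and a set $S'$ of $s' \ge 1$ roots of
unity of order dividing~$b$, put
$$
f \ := \ \prod_{\xi \in S} \bigl(x_0^{N/a} - \xi x_1^{N/a}\bigr),
\qquad
f' \ := \ \prod_{\eta \in S'} \bigl(x_2^{N/b} - \eta x_3^{N/b}\bigr).
$$
Then $V(f,f') \subseteq F_N$ is the pullback of a connected reduced curve
$L(S,S') \subseteq Y_M$; for one-element sets we write $L(\xi,\eta)$.
The curve $V(f,f')$ consists of $(sN/a)(s'N/b)$ lines. Each of them has
self-intersection $2-N$ and meets $sN/a+s'N/b-2$ of the others.
So its intersection number with $V(f,f')$ is
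\begin{equation}
\label{eq:sign}
N \Bigl( \frac{s}{a} + \frac{s'}{b} - 1 \Bigr).
\end{equation}
\end{construction}

\begin{remark}
\label{rem:local}
Set $P_{ij} := V(t_i,t_j) \in \PP_2$. Suppose that near a point $p$ over
$P_{01}$, a cover is given analytically by $\sigma^a = t_0/t_1$.
The normalized pullback of the blow-up of $P_{01}$ resolves $p$. The
exceptional curve is a projective line with coordinate $\sigma$ and
self-intersection $-a$. Let two curves have strict transforms meeting it
transversally, just in $\sigma = \xi$ and in $\sigma = \xi' \ne \xi$
respectively. Then their local intersection number at $p$ is $1/a$.
If $\varphi$ has $\nu$ times their difference as its divisor near $p$,
then for degree reasons $\varphi$ has order zero along the exceptional
curve. It restricts there to a constant multiple of
$((\sigma-\xi)/(\sigma-\xi'))^\nu$.
\end{remark}

\begin{lemma}
\label{lem:square}
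If $1/a+1/b \le 1/2$, then $(a,a,b,b)$ is not admissible.
\end{lemma}

\begin{proof}
We may assume $a \ge 4$. Let $M$ be generated by the two elements of
Construction~\ref{constr:lines} and suppose that $Y_M$ is a Mori dream
surface. Each $L(\xi,\eta)$ maps bijectively onto the line through $P_{01}$
and $P_{23}$. Those with the same $\eta$ meet over $P_{01}$, those with
the same $\xi$ meet over $P_{23}$, and there are no other intersections.
Take four consecutive $a$-th roots of unity $\xi_1,\ldots,\xi_4$ and
$\eta_1 \ne \eta_2$. By~\eqref{eq:sign}, Lemma~\ref{lem:test}~(ii) applies
to
$$
E \ := \ L(\{\xi_1,\xi_2\},\{\eta_1,\eta_2\}),
\qquad
D \ := \ L(\xi_3,\eta_1) - L(\xi_4,\eta_1).
$$
The support of $D$ meets the cycle $E$ in a single point. After resolving
this point, the strict transform of $E$ is still connected, and $\varphi$
is invertible along it, hence constant on it. By Remark~\ref{rem:local},
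the cross ratio of $\xi_1,\ldots,\xi_4$ is a root of unity. But it is a
positive real number different from one.
\end{proof}

The next proposition is the key step. Its proof restricts a Hodge class to
a curve, in the spirit of the infinitesimal methods of Griffiths and
Harris~\cite{GH}. It requires no knowledge of divisors representing this
class.

\begin{proposition}
\label{prop:ineq}
Let $d$ be admissible, let $a$ divide $d_0,d_1$ and let $b$ divide
$d_2,d_3$. Let $s,s'$ be positive integers with $s/a+s'/b < 1$.
Then every balanced $\alpha \in M(d)$ with $\alpha_0+\alpha_1 \ne 1$
satisfies
$$
\floor{a\alpha_0} + \floor{a\alpha_1} \ \ge \ a+s-1
\qquad \text{or} \qquad
\floor{b\alpha_2} + \floor{b\alpha_3} \ \ge \ b+s'-1.
$$
\end{proposition}

\begin{proof}
We first show that for all $S,S'$ as in Construction~\ref{constr:lines},
one has
\begin{equation}
\label{eq:member}
\mu \ := \ \prod_{i=0}^3 x_i^{N\alpha_i-1}
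\ \in \
\langle f, f', x_0^{N-1}, \ldots, x_3^{N-1} \rangle .
\end{equation}
Set $\tilde E := V(f,f')$ and let $W$ be the sum of the $H_\beta$, where
$\beta$ runs through the conjugates of $\alpha$. Then $W$ is spanned by
divisors pulled back from $Y(d)$. Multiplying $x_0$ and $x_1$ by the same
primitive $N$-th root of unity stabilizes each line of $\tilde E$ and fixes
no nonzero vector of $W$. So $W$ is orthogonal to these lines.
By~\eqref{eq:sign} and Lemma~\ref{lem:test}~(ii), $W$ lies in the kernel
of the restriction map
$$
H^1(F_N,\Omega^1_{F_N}) \ \to \
H^1(\tilde E,\Omega^1_{F_N}|_{\tilde E}).
$$
Twisting the normal sequence with $\omega_{F_N} = \OO(N-4)$ gives an exact
sequence of vector bundles
$$
0 \ \to \ \Omega^1_{F_N} \ \to \ T_{\PP_3}(N-4)|_{F_N}
\ \to \ \OO_{F_N}(2N-4) \ \to \ 0 .
$$
The connecting homomorphism is equivariant up to the character of
$x_0x_1x_2x_3$ and thus sends $\mu$ into $W$. Consequently,
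$\mu|_{\tilde E}$ lifts to a section of $T_{\PP_3}(N-4)|_{\tilde E}$.
The dualizing sheaf of $\tilde E$ is $\OO(\deg f + \deg f' - 4)$ and we have
$\deg f + \deg f' < N$. Hence $H^1(\tilde E,\OO(N-4)) = 0$, and by the Euler
sequence our section lifts further to $\OO_{\tilde E}(N-3)^4$.
As $\tilde E$ is a complete intersection, its section ring is
$\CC[x_0,\ldots,x_3]/\langle f,f' \rangle$. This proves~\eqref{eq:member}.

Now assume $\floor{a\alpha_0} + \floor{a\alpha_1} \le a+s-2$.
We claim that for suitable $S$,
\begin{equation}
\label{eq:nonmember}
x_0^{N\alpha_0-1}x_1^{N\alpha_1-1} \ \notin \
\langle f, x_0^{N-1}, x_1^{N-1} \rangle .
\end{equation}
Let $I$ be the set of integers $j$ with
$a - \floor{a\alpha_0} \le j \le \floor{a\alpha_1}$. Then
$I \subseteq \{1,\ldots,a-1\}$ and $|I| \le s-1$. The functions $1$ and
$z^j$, $j \in I$, are linearly independent on the set of all $a$-th roots
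of unity, and hence on some subset $S$ with $s$ elements.

Suppose that~\eqref{eq:nonmember} fails for this $S$. The ideal is
homogeneous with respect to the total degree and to the exponents modulo
$N/a$. So, modulo $f$, our monomial is a linear combination of its
multiples by powers $z^j$ of $z := (x_0/x_1)^{N/a}$, where the numbers
$\alpha_0+j/a$ and $\alpha_1-j/a$ are positive and one of them is at least
one. These conditions imply $j \in I$ or $j+a \in I$. Evaluating at
$z \in S$ contradicts the choice of $S$.

The same argument applies to $x_2,x_3$. The factor ring by the ideal
in~\eqref{eq:member} is the tensor product of the two factor rings in two
variables. So if both inequalities fail, then~\eqref{eq:member} fails for
suitable $S,S'$.
\end{proof}

Proposition~\ref{prop:ineq} will leave a few borderline tuples. Most of
them are excluded by means of a ruling on a quotient surface.

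\begin{lemma}
\label{lem:split}
Let $d$ be admissible, let $d'$ divide $d$, and let $F \ne 0$ be a nef
class on $Y(d')$ with $F^2=0$. Suppose that a coset
$\alpha + M(d') \ne M(d')$ in $M(d)$ contains $k$ balanced elements.
Then there are at least $k$ irreducible curves $C \subseteq Y(d')$ with
$F \cdot C = 0$ such that at every point of the normalization of $C$ one has
\begin{equation}
\label{eq:split}
\alpha_0 \ord(t_0) + \ldots + \alpha_3 \ord(t_3) \ \in \ \ZZ .
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the Galois group of $Y(d) \to Y(d')$. The coset is a nontrivial
character of $G$. Its eigenspace in $\Cl(Y(d)) \otimes \CC$ has dimension
$k$ and is orthogonal to the pullback of $F$. By Lemma~\ref{lem:test}~(i),
it is spanned by the projections of the curves lying over the irreducible
$C \subseteq Y(d')$ with $F \cdot C = 0$. No such $C$ lies over a line
$V(t_i)$, because the preimages of these lines are irreducible and ample.
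The curves over $C$ are permuted transitively by $G$. So they contribute at
most one dimension, and none unless their stabilizer fixes $t^\alpha$.
In the latter case, $t^\alpha$ defines a rational function on $C$, which
gives~\eqref{eq:split}.
\end{proof}

\begin{lemma}
\label{lem:quadric}
The tuples $(2,4,6,12)$, $(2,4,8,8)$, $(2,6,6,6)$ are not admissible.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} to a ruling of the quadric $Y(2,2,2,2)$, where
$t_i = x_i^2$, and to the respective balanced elements
$$
\bigl(\tfrac12,\tfrac14,\tfrac13,\tfrac{11}{12}\bigr), \qquad
\bigl(\tfrac12,\tfrac34,\tfrac18,\tfrac58\bigr), \qquad
\bigl(\tfrac12,\tfrac13,\tfrac13,\tfrac56\bigr).
$$
On any line of the quadric, each of $x_1,x_2,x_3$ has one simple zero, and
these zeros are not all equal. So the zero of some $x_j$ differs from the
other two. There, \eqref{eq:split} gives $2\alpha_j \in \ZZ$, which is false.
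\end{proof}

\begin{lemma}
\label{lem:ruling}
Let $(q,h)$ be $(3,6)$ or $(5,30)$ and consider
$$
Y' \ := \ Y(2,3,q,h) \ = \ V(w^2+x^3+y^q+z^h)
\ \subseteq \ \PP(h/2,h/3,h/q,1).
$$
This surface has three singular points. They lie on $B := V(z)$ and are of
type $\frac1k(1,1)$ with $k=2,2,2$ and $k=2,3,5$ respectively.
There is a nef class $F \ne 0$ with $F^2=0$ such that every irreducible
curve $C$ with $F \cdot C = 0$ satisfies $C \setminus B \cong \CC$ and one
of the following:
\begin{enumerate}
\item[(a)]
$C$ avoids the singular points, $C \cdot B = 1$ and $C^2 = 0$,
\item[(b)]
$C$ contains one singular point, $C \cdot B = 1/k$ and $C^2 = -1+1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The singularities are read off from the weights, and adjunction gives
$-K_{Y'} = 2B$. The minimal resolution $\tilde Y$ is rational. Its three
disjoint exceptional curves $E_i$ meet the strict transform $\tilde B$
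once each, and
$$
-K_{\tilde Y} \ = \ 2\tilde B + E_1+E_2+E_3, \qquad \tilde B^2 \ = \ -1 .
$$
The complement of these four curves contains no complete curve. So any
further negative curve is a $(-1)$-curve which avoids $\tilde B$ and meets
$E_1+E_2+E_3$ once. Contracting it preserves all the properties just listed.

As long as all $E_i^2$ are negative, we have
$\rho = 10-K^2 = 2 - \sum E_i^2 \ge 5$. Then the fibres of any ruling
contain at least four negative curves, whereas $\tilde B,E_1,E_2,E_3$
cannot all be vertical. So we can go on contracting until some $E_i$ has
self-intersection zero and thus is a fibre of a ruling. On $\tilde Y$,
this ruling has $\tilde B$ as a section and all $E_j$ are vertical.
Its fibre class descends to the desired $F$. Irreducible fibres give
case~(a), and components of reducible fibres give case~(b).
\end{proof}

In this situation, we set $z=1$ and regard $w,x,y$ as polynomials on
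$C \setminus B \cong \CC$. The degree of each is at most its weight times
$C \cdot B$, with equality if the coordinate does not vanish at $C \cap B$.
Moreover, $y$ is not constant, since no curve $w^2+x^3 = \mathrm{const}$
contains a component isomorphic to $\CC$.

\begin{lemma}
\label{lem:tetra}
The following statements hold.
\begin{enumerate}
\item
Let $d$ be an admissible multiple of $(2,3,3,6)$, in this order. If
$\alpha \in M(d)$ is balanced with $o_0 = 2$ and $o_1 = 3$, then
$6\alpha = 0$.
\item
The tuples $(4,3,3,12)$, $(2,9,9,6)$, $(2,3,10,30)$ are not admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
We combine Lemmas~\ref{lem:split} and~\ref{lem:ruling}, first for $q=3$.
In~(i), we may assume $\alpha \notin M(2,3,3,6)$. On the resulting curve $C$,
the polynomial $y$ has a zero of order one or two. So~\eqref{eq:split} gives
$6\alpha_2 \in \ZZ$, and~(i) follows.

For the first two tuples of~(ii), consider the six curves on $Y'$ given by
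$w^2=-1$ and $x^3+y^3=0$. They are the curves $L(\xi,\eta)$ for $a=2$ and
$b=3$. By~\eqref{eq:sign}, the sum of two of them with the same $\xi$ has
positive square. Hence at most two of the six are orthogonal to $F$.

For $(4,3,3,12)$, the four balanced elements $(\beta,\gamma,-\gamma,-\beta)$
with $\beta = \pm 1/4$ and $\gamma = \pm 1/3$ lie in one coset.
Condition~\eqref{eq:split} says that $w$ is a square. The degree of $w$ is
three in case~(a) and at most one in case~(b). So $w$ is constant.
For $(2,9,9,6)$, the three balanced elements $(1/2,j/9,-j/9,1/2)$ with
$j=1,4,7$ lie in one coset. Condition~\eqref{eq:split} says that $x/y$ is a
cube, and thus $x/y$ is constant. For both tuples, $C$ is one of the six
curves, because the other level curves of $w$ and $x/y$ have genus one.
This contradicts Lemma~\ref{lem:split}.

Finally, take $q=5$ and the double cover $Y := Y(2,3,10,30) \to Y'$.
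Because of $1/2+1/3+1/10 < 1$, the only balanced elements outside
$M(2,3,5,30)$ are $\pm(1/2,1/3,1/2,2/3)$. So the anti-invariant part $W$ of
$\Cl(Y) \otimes \QQ$ has dimension two. Apply
Construction~\ref{constr:lines} with $a=2$ for the entries $2,10$ and $b=3$
for the entries $3,30$. Then $W$ is spanned by the differences of the three
curves $L(1,\eta)$. The map $F_{30} \to Y$ has degree $450$, and each of
these curves pulls back to $150$ lines. This gives $L(1,\eta)^2 = -5/3$ and
$L(1,\eta) \cdot L(1,\eta') = 10/3$. So the intersection form on $W$ is
$-10(u^2-uv+v^2)$. All its nonzero values have odd $5$-adic valuation.

If $Y$ is a Mori dream surface, then we obtain a curve $C$ on which $y$ is
a nonconstant square. In case~(b), the degree of $y$ is three for $k=2$ and
at most one for $k=5$. Thus either we are in case~(a) and $\deg y = 6$, or
$k=3$ and $\deg y = 2$. The double cover adjoins a square root of $y$, and
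it is \'etale over the point $C \cap B$. So $C$ splits into $C_0+C_1$ with
$2 \, C_0 \cdot C_1 = \deg y$. We have $C_0-C_1 \in W$ and
$$
(C_0-C_1)^2 \ = \ 2C^2 - 2\deg y \ \in \ \{-12, \, -16/3\}.
$$
Both numbers have $5$-adic valuation zero, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:K3}
The tuple $(2,5,5,10)$ is not admissible.
\end{lemma}

\begin{proof}
The surface is $V(w^2-x^5-y^5-z^{10}) \subseteq \PP(5,2,2,1)$ and has
trivial canonical class. Set $\lambda := 2^{1/5}$. For $\eta^5=1$, consider
the curves given in the chart $z=1$ by
$$
Q_\eta^{\pm} \colon \ (w,x,y) = (\pm(u^5+1), \, u^2, \, \eta\lambda u),
\qquad
Q' \colon \ (w,x,y) = (v^5+1, \, \lambda v, \, v^2).
$$
They are smooth, rational and avoid the singular points $w=z=0$. So they
are $(-2)$-curves. The images of $Q_\eta^\pm$ and $Q'$ in the $(x,y)$-plane
meet transversally at $v=0$ and $v = \eta^4\lambda\omega$, where $\omega^3=1$.
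Comparing $w$, we see that $Q'$ meets $Q_\eta^+$ at $v=0$ and
$v=\eta^4\lambda$, and that it meets $Q_\eta^-$ at the other two points.
For $\eta \ne 1$, the curves $Q_\eta^-$ and $Q_1^+$ meet only in
$[1,1,0,0]$, and do so transversally.

Fix $\eta = e^{2\pi i/5}$. If the tuple is admissible, then
Lemma~\ref{lem:test}~(ii) applies to $E := Q_1^+ + Q'$ and
$D := Q_\eta^- - Q_{\eta^2}^-$. The function $\varphi$ is constant on
$Q_1^+$. On $Q'$ it is a constant multiple of $\psi^\nu$, where
$$
\psi(v) \ = \
\frac{v^2+\eta^4\lambda v+\eta^8\lambda^2}{v^2+\eta^3\lambda v+\eta^6\lambda^2}.
$$
Hence $|\psi(0)| = |\psi(\lambda)|$. But $|\psi(0)| = 1$ and
$|\psi(\lambda)| = (\sqrt5+1)/(\sqrt5-1)$.
\end{proof}

\begin{proposition}
\label{prop:four}
The core of an admissible quadruple $d$ divides one of the quadruples
listed in Theorem~\ref{thm:main}~(iii).
\end{proposition}

\begin{proof}
Set $g_{ij} := \gcd(d_i,d_j)$. Call $g_{ij}$ and $g_{kl}$ \emph{opposite}
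if $\{i,j,k,l\} = \{0,1,2,3\}$. Suppose first that no two opposite numbers
both exceed one. Then either three of the $d_i$ are pairwise coprime and
Lemma~\ref{lem:star} applies, or some $d_i$ is prime to all the others and
there are no balanced elements. So we may assume $g_{01},g_{23} \ge 2$.
By Lemma~\ref{lem:square}, two opposite numbers that both exceed two form
one of the pairs $(3,3)$, $(3,4)$, $(3,5)$.

Call a balanced $\alpha$ \emph{transversal} if $\alpha_0+\alpha_1 \ne 1$.
This property is stable under conjugation. All other balanced elements lie
in $M(g_{01},g_{01},g_{23},g_{23})$. We will use the following observation.

\smallskip
\noindent
$(\dagger)$ \emph{If $g_{23} \ge 5$ is a prime not dividing $o_0o_1$, then
a balanced $\alpha$ cannot have $\alpha_0+\alpha_1 \in \{1/2,2/3,3/4\}$.}

\smallskip
\noindent
Indeed, one of $o_2,o_3$, say $o_2$, would be prime to the denominator of
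$\alpha_0+\alpha_1$. Then $o_2$ divides $o_3$, so $o_2 = g_{23}$. Keeping
$\alpha_0,\alpha_1$, we conjugate $\alpha_2$ to $1/g_{23}$ and obtain three
entries of sum less than one.

\smallskip
\noindent
\emph{Case 1.} All $d_i$ are even. If all $g_{ij}$ are at most four, then
$\bar d$ divides $(2,4,4,4)$, as $(4,4,4,4)$ is not admissible. So let
$n := g_{23} \ge 6$. Then $g_{01} = 2$. Suppose that one of the remaining
four numbers, say $k := g_{13}$, exceeds two. Apply
Proposition~\ref{prop:ineq} with $(a,b,s,s') = (2,n,1,n/2-1)$ to
$$
\alpha \ = \ \bigl(\tfrac12, \ \tfrac12-\tfrac1k, \ \tfrac12, \
\tfrac12+\tfrac1k\bigr).
$$
We obtain $n/k \ge n/2-2$, so $(k,n)$ is one of $(4,6)$, $(4,8)$, $(6,6)$.
Since $(2,k,n,\lcm(k,n))$ divides $d$, this contradicts
Lemma~\ref{lem:quadric}. Hence $\bar d = (2,2,n,n)$.

\smallskip
\noindent
\emph{Case 2.} Two opposite numbers both exceed two. We may assume
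$g_{01} = 3$ and $b := g_{23} \in \{3,4,5\}$. If $b=3$, then all $g_{ij}$
are multiples of three, hence equal to three, and $\bar d = (3,3,3,3)$.
For $b=4,5$, it suffices to show that there is no transversal $\alpha$.

Let $\alpha$ be transversal with $\alpha_0+\alpha_1 < 1$. Apply
Proposition~\ref{prop:ineq} to $-\alpha$ with $(a,s,s') = (3,2,1)$.
The second inequality fails, and the first gives
$\alpha_0,\alpha_1 \le 1/3$. So for every conjugate, the first two entries
are both at most $1/3$ or both at least $2/3$. This forces
$o_0,o_1 \in \{3,4,6,10\}$ and $\gcd(o_0,o_1) = 3$. Up to order,
$(\alpha_0,\alpha_1)$ is therefore $(1/3,1/3)$ or $(1/3,1/6)$.
By~$(\dagger)$, we have $b=4$. For $(1/3,1/3)$, three divides $o_2o_3$.
Then $(3,3,4,12)$ divides $d$, contradicting Lemma~\ref{lem:tetra}.
For $(1/3,1/6)$, we have $\alpha_2+\alpha_3 = 3/2$, and $g_{23}=4$ yields
$\alpha_2 = \alpha_3 = 3/4$. Then the entries of $7\alpha$ sum up to one,
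a contradiction.

\smallskip
\noindent
\emph{Case 3.} Neither of the previous cases occurs. Then any two opposite
numbers that both exceed one are of the form $2,n$ with $n$ odd. We may
assume $g_{01} = 2$ and $g_{23} = n$, with $n$ as large as possible.

Let $\alpha$ be transversal. Proposition~\ref{prop:ineq} with
$(a,b,s,s') = (2,n,1,(n-1)/2)$ shows that $\min(\alpha_0,\alpha_1) < 1/2$
implies
\begin{equation}
\label{eq:odd}
\floor{n\alpha_2} + \floor{n\alpha_3} \ \ge \ \frac{3n-3}{2},
\qquad \text{and hence} \qquad
\alpha_0+\alpha_1 \ \le \ \frac12 + \frac{3}{2n} \ \le \ 1 .
\end{equation}
If $o_0,o_1 \ge 3$, then we can conjugate to $\alpha_0 < 1/2 < \alpha_1$.
Applying~\eqref{eq:odd} to $\alpha$ and $-\alpha$ gives
$\alpha_0+\alpha_1 = 1$, which is excluded. So, up to swapping the indices
$0$ and $1$, we have $\alpha_0 = 1/2$ and $o_1 \ge 3$. Moreover, all
fractions of order $o_1$ below $1/2$ are at most $3/(2n)$.

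\smallskip
\noindent
\emph{3.1.} Let $n \ge 5$. Then $(o_1,n)$ is one of $(4,5)$, $(6,5)$,
$(6,7)$, $(6,9)$, $(10,5)$. The first three contradict~$(\dagger)$. For the
last two, $d$ is a multiple of $(2,6,9,9)$ or $(2,10,5,5)$, contradicting
Lemma~\ref{lem:tetra} or~\ref{lem:K3}. So there is no transversal element,
and the core divides $(2,2,n,n)$.

\smallskip
\noindent
\emph{3.2.} Let $n=3$. Since $\gcd(o_2,o_3)$ divides three, we can conjugate
$(\alpha_2,\alpha_3)$ to $(1/o_2,1/o_3)$ or to $(1/o_2,1-1/o_3)$.
Suppose $o_2,o_3 \ge 4$. The first pair would give $\alpha_1 \ge 1$. For the
second one, the first inequality of~\eqref{eq:odd} would fail for both
$\alpha$ and $-\alpha$. So one of $o_2,o_3$, say $o_2$, is at most three.
If $o_2=2$, then $o_1=o_3$ divides $g_{13}$ and $g_{02}$ is even, so
$o_3 = 3$ by the choice of $n$. Thus, up to swapping the indices $2$ and $3$,
we have $o_2 = 3$.

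If $3 \mid d_1$, then Lemma~\ref{lem:tetra}~(i) gives $6\alpha = 0$.
If $3 \nmid d_1$, then some conjugate starts with $(1/2,1/o_1,1/3)$, so
$o_1$ is four or five. For $o_1=5$, the tuple $(2,10,3,30)$ divides $d$,
contradicting Lemma~\ref{lem:tetra}. For $o_1=4$, the orders are
$(2,4,3,12)$. Then also $3 \nmid d_0$, since $(3,4,3,12)$ is not admissible.

Consequently, if $3 \mid d_0d_1$, then all balanced elements are killed
by six, and $g_{01}=2$, $g_{23}=3$ show that the core divides $(2,6,3,6)$.
If $3 \nmid d_0d_1$, then every transversal element has the orders
$(2,4,3,12)$ up to the two swaps. The positions are determined by $d$,
again because of $g_{01}=2$, $g_{23}=3$. So the core divides $(2,4,3,12)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r=3$ and of
Corollary~\ref{cor:PB}]
By Theorem~\ref{thm:reduction}, condition~(i) means that $\fl$ is
admissible. So ``(i)$\Rightarrow$(iii)'' is Proposition~\ref{prop:four},
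and ``(iii)$\Rightarrow$(ii)'' is seen by inspection. Let $e$ be the core
of $\fl$. All balanced elements of $M(\fl)$ lie in $M(e)$. By
Remark~\ref{rem:hodge}, the surfaces $Y(\fl)$ and $Y(e)$ have the same
Picard number. Now ``(ii)$\Rightarrow$(i)'' follows from
Remark~\ref{rem:mds}. The surface of the corollary is $Y(d)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for several relations}

We first treat the minimal configurations involving five or six lines,
for every position of these lines. Then we show that characters with more
than four nonzero entries contribute no divisor classes in the cases that
remain. By a \emph{pencil tuple} we mean a tuple of the form
$$
(a,a,b,\lcm(b,b'),b') \qquad \text{or} \qquad (a,a,b,b,b',b'),
\qquad a,b,b' \ge 2.
$$
A pencil tuple is its own core. The only hyperplatonic ones are
$(2,2,2,2,2)$ and $(3,3,2,2,2)$.

\begin{proposition}
\label{prop:pencil}
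For any $A$, an admissible pencil tuple is hyperplatonic.
\end{proposition}

\begin{proof}
Set $j := 3$ for tuples of the first form and $j := 5$ for those of the
second form. By Remark~\ref{rem:mds}, the cover $Y \to \PP_2$ of degree
$abb'$ given by
$$
\sigma^a \ = \ t_0/t_1, \qquad \tau^b \ = \ t_2/t_3, \qquad
\upsilon^{b'} \ = \ t_4/t_j
$$
is a Mori dream surface. Set $P := P_{01}$, $Q := P_{23}$, $Q' := P_{4j}$
and scale the forms so that $\tau^b = \upsilon^{b'} = 1$ at $P$. The points
over $P$ are labelled by the values of $(\tau,\upsilon)$, and
Remark~\ref{rem:local} applies to them.

In Steps~1 to~3, we assume that $P,Q,Q'$ are not collinear; for $j=3$ this
is automatic. The lines $PQ$ and $PQ'$ are given by $\sigma^a = \lambda$ and
$\sigma^a = \lambda'$ with distinct $\lambda,\lambda' \in \CC^*$. For
$\xi^a = \lambda$ and $(\xi')^a = \lambda'$, we have irreducible curves
over these lines:
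$$
L_\xi \colon \ \sigma = \xi, \ \tau = 1,
\qquad\qquad
L'_{\xi'} \colon \ \sigma = \xi', \ \upsilon = 1 .
$$
Their normalizations are projective lines with coordinates $\upsilon$ and
$\tau$ respectively. The curve $L_\xi$ is the pullback, under a map of
degree $b'$, of a curve as in the proof of Lemma~\ref{lem:square}.
So~\eqref{eq:sign} and Remark~\ref{rem:local} give
$$
L_\xi^2 = b'\Bigl(\frac1a+\frac1b-1\Bigr), \qquad
(L'_{\xi'})^2 = b\Bigl(\frac1a+\frac1{b'}-1\Bigr), \qquad
L_\xi \cdot L'_{\xi'} = \frac1a .
$$
Two different curves $L_{\xi_1},L_{\xi_2}$ meet precisely in $b'$ points
over $P$, and $L_{\xi_1} \cdot L_{\xi_2} = b'/a$.

\smallskip
\noindent
\emph{Step 1. We have $2/a+1/b > 1$.}
Otherwise, $a \ge 3$ and Lemma~\ref{lem:test}~(ii) applies to
$E := L_{\xi_1}+L_{\xi_2}$ and the difference $D$ of any two curves
$L'_{\xi'}$. After resolving the point $(1,1)$, the function $\varphi$ is
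constant on the connected strict transform of $E$. By
Remark~\ref{rem:local}, the ratio $|\xi_1-\xi'|/|\xi_2-\xi'|$ does not
depend on $\xi'$. The product of these $a$ ratios is one, so each of them
is one. Thus all $a$-th roots of $\lambda'$ lie on a real line, which is
absurd.

\smallskip
\noindent
\emph{Step 2. We have $j=3$ and $b=b'$.}
Apply Lemma~\ref{lem:test}~(ii) to $E := L'_{\xi'}$ and
$D := L_{\xi_1}-L_{\xi_2}$. On the resolution of the points over $P$, the
function $\varphi$ is invertible along the strict transform of $E$. We may
assume that it equals one there. With respect to the coordinates
$\tau,\upsilon$, consider
$$
h \ := \ \frac{\partial\varphi}{\partial\upsilon}\Big|_{E} \ \in \ \CC(\tau).
$$
At the points of $E$ lying neither over $P$ nor over $Q'$, the functions
$\upsilon$ and $\tau$ or $\tau^{-1}$ are local coordinates of $Y$. So $h$
is regular there.

On the resolution of a point $(\eta,1)$ over $P$, we have local coordinates
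$\tau$ and $u := (\upsilon-1)/(\tau-\eta)$ near the strict transform of $E$.
The exceptional curve is $\tau=\eta$, and
$\partial/\partial\upsilon = (\tau-\eta)^{-1}\partial/\partial u$. So $h$ has
at most a simple pole at $\eta$. The residue is the derivative at $u=0$ of
the restriction of $\varphi$ to the exceptional curve. It vanishes if $D$
avoids the point, and otherwise it is nonzero by Remark~\ref{rem:local}.

We turn to the points over $Q'$, where $\varphi$ is regular. For $j=5$,
there are $b$ such points on $E$. On their resolutions, $\tau,\upsilon$ are
local coordinates near the strict transform of $E$, and both $\tau$ and
$\varphi$ are constant on the exceptional curves. So $h$ vanishes at these
$b$ points. For $j=3$, there is one such point, $\tau=\infty$. As
$\tau^{-b}$ and $\upsilon^{b'}\tau^{-b}$ are coordinates at $Q'$, the
function $\varphi$ is a power series in the monomials
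$\upsilon^k\tau^{-l}$ with $l \ge kb/b' \ge 0$. So $h$ vanishes at infinity
to order at least $b/b'$.

Altogether, $h$ has exactly one pole and hence exactly one zero, counted
with multiplicity. This gives $j=3$ and $b \le b'$. By symmetry, $b=b'$.

\smallskip
\noindent
\emph{Step 3. We have $b=2$ and $a \le 3$.}
By Step~1, it remains to exclude $a=2$ and $b=b' \ge 3$. In this case,
$E := L_\xi + L'_{\xi'}$ has degree $(3-b)/2 \le 0$ on both components.
On the line $V(t_2-t_4)$ through $P$, we have $\sigma^2 = \theta^2$ with
some $\theta \in \CC^*$. For each $b$-th root of unity $\zeta \ne 1$, let
$D_\zeta$ be the difference of the two curves over this line given by
$\sigma = \pm\theta$ and $\tau = \zeta\upsilon$. Its support meets $E$ only
in the points $(\zeta,1)$ and $(1,\zeta^{-1})$ over $P$.
Lemma~\ref{lem:test}~(ii) provides functions $\varphi_\zeta$, with a common
$\nu$, and we may assume $\varphi_\zeta = 1$ on $E$. Set
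$$
h \ := \ \frac{\partial\varphi_\zeta}{\partial\upsilon}\Big|_{L'_{\xi'}},
\qquad\qquad
h' \ := \ \frac{\partial\varphi_\zeta}{\partial\tau}\Big|_{L_\xi}.
$$
As in Step~2, the function $h$ vanishes at infinity and has just one simple
pole, now at $\zeta$. On the exceptional curve over $(\zeta,1)$, the
restriction of $\varphi_\zeta$ is a function of $\sigma$ that does not
depend on $\zeta$. Moreover, $\sigma^2$ is a fixed fractional linear
function of $(\upsilon^b-1)/(\tau^b-1)$, which restricts to $\zeta u$ on
this curve. The same reasoning applies to $h'$. So there are
$\kappa,\kappa' \in \CC^*$, independent of $\zeta$, with
$$
h \ = \ \frac{\kappa\zeta}{\tau-\zeta}, \qquad
h' \ = \ \frac{\kappa'\zeta^{-1}}{\upsilon-\zeta^{-1}}, \qquad
\frac{h(1)}{h'(1)} \ = \ -\zeta\,\frac{\kappa}{\kappa'} .
$$
On the other hand, near the point $(1,1)$, the surface $Y$ is the quotient
by $\pm 1$ of a plane with coordinates $x_0,x_1$, where $\sigma = x_0/x_1$.
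There $\varphi_\zeta-1$ is an even power series vanishing on $E$. Its
quadratic part is thus a scalar multiple of $(x_0-\xi x_1)(x_0-\xi'x_1)$.
Both $h(1)$ and $h'(1)$ depend only on this quadratic part, and do so
linearly. Hence their ratio is independent of $\zeta$. Since there are at
least two choices for $\zeta$, this is a contradiction.

\smallskip
\noindent
\emph{Step 4. The collinear case does not occur.}
Here $j=5$, and we may assume that $a,b,b'$ are prime. Suppose that two of
them coincide, say $a=b$. Then we can pair the first four lines in three
ways. The three diagonals of a complete quadrilateral have no common point.
So one of the pairings gives three points that are not collinear,
contradicting Step~2.

Thus we may assume $a > b > b'$. The preimage of the line through $P,Q,Q'$
consists of $abb'$ curves, labelled by the values of
$(\sigma,\tau,\upsilon)$. Two of them meet if and only if their labels
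differ in exactly one place, and then the intersection number is $1/a$,
$1/b$ or $1/b'$ respectively. The projection formula for the map forgetting
$\upsilon$ shows that each has self-intersection $1/a+1/b+1/b'-2$.
Define $E$ and $D$ as in the proof of Lemma~\ref{lem:square}, using the
curves with $\upsilon=1$. On each of its components, $E$ has degree
$$
\frac2a+\frac2b+\frac1{b'}-2 \ \le \ \frac25+\frac23+\frac12-2 \ < \ 0 .
$$
As $a \ge 5$, the cross ratio argument of that proof gives a contradiction.
\end{proof}

Let $\Gamma(d)$ be the graph whose vertices are the indices $i$ with
$\bar d_i > 1$, two of them being joined if $g_{ij} := \gcd(d_i,d_j) > 1$.
It has no isolated vertices.

\begin{lemma}
\label{lem:graph}
Assume that $\Gamma(d)$ has at least five vertices and is not a star.
If all pencil tuples dividing $d$ are hyperplatonic, then $\bar d$ is
$(2,2,2,2,2)$ or $(3,3,2,2,2)$.
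\end{lemma}

\begin{proof}
The assumption says that there are no three disjoint edges and that,
whenever a path $i,j,k$ is disjoint from an edge $\{u,v\}$, one has
$g_{ij} = g_{jk} = 2$ and $g_{uv} \le 3$. As $\Gamma(d)$ is not a star, it
has two disjoint edges, and any further vertex is joined to one of their
ends. So we may assume that $\{0,1\}$ is an edge and $2,3,4$ a path. Then
$d_2,d_3,d_4$ are even, and hence $g_{23}=g_{24}=g_{34}=2$.

A sixth vertex $v$ can be joined only to $0$ or $1$, say to $0$, as otherwise
we find three disjoint edges. The path $v,0,1$ shows that $d_v$ is even. So
$v$ is joined to $2$, a contradiction. Thus there are exactly five vertices.
If no edge joins $\{0,1\}$ with $\{2,3,4\}$, then $\bar d = (3,3,2,2,2)$.
Otherwise $g_{01} = 2$, the graph is complete, and all $g_{ij}$ equal two.
\end{proof}

\begin{lemma}
\label{lem:NL}
Let $\alpha$ have $k \ge 5$ nonzero entries. Assume that the entries of some
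conjugate of $\alpha$ sum up to one, or that $A$ is very general. Then the
span of the divisor classes of $F_N$ meets $H_\alpha$ trivially.
\end{lemma}

\begin{proof}
We may assume $k=r+1$. The divisor classes span a rational representation of
the Galois group, so we may replace $\alpha$ by a conjugate. Set
$s := \sum \alpha_i$. The eigensheaf of the direct image of $\Omega^1_{F_N}$
belonging to $\alpha$ is $\Omega^1_{\PP_2}(\log\Delta)(-s)$, where $\Delta$
is the union of the lines; see~\cite[Lemma~3.16]{EV}. For $s=1$, it is an
extension of a sum of sheaves $\OO_{\PP_1}(-1)$ by $\Omega^1_{\PP_2}(-1)$.
So its first cohomology $H^{1,1}_\alpha$ vanishes.

Now let $A$ be very general. We use the usual infinitesimal
Noether--Lefschetz argument. Passing to $-\alpha$ if necessary, we have
$s \le k/2$ and thus $s \le k-3$. Let $\sum_i b_{ji}x_i^N$, where
$j=1,\ldots,k-3$, be the equations of $F_N$, and let $J$ be the Jacobian ring
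of $\sum_{i,j} b_{ji}y_jx_i^N$. By~\cite{Te}, the primitive part of
$H^{2-p,p}(F_N)$ is the part of $J$ of degree $p$ in $y$ and degree
$(p+k-3)N-k$ in $x$. The derivative of the Hodge filtration with respect to
$b_{ji}$ is multiplication by $y_jx_i^N$, up to a nonzero constant.
The eigenspace $H_\alpha^{2-p,p}$ is spanned by the products of
$\prod x_i^{N\alpha_i-1}$ with the monomials of degree $p$ in the $y_j$ and
of degree $p+k-3-s$ in the $x_i^N$. Because of $k-3-s \ge 0$, the space
$H^{1,1}_\alpha$ is spanned by the derivatives of $H^{2,0}_\alpha$.

For very general $A$, every divisor class remains of type $(1,1)$ under small
deformations of $A$. So it is orthogonal to $H^{2,0}$ and to its derivatives,
and hence to $H^{1,1}_\alpha$. Its component in $H_{-\alpha}$ therefore
vanishes. Since the class is real, so does its component in $H_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
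Let $d$ be the reduced tuple of $\fl$ and $e$ its core. By
Theorem~\ref{thm:reduction}, condition~(i) means that $d$ is admissible.
Lines with $d_i=1$ play no role for $Y(d)$ and may be added or omitted.
So, if $\Gamma(d)$ has at most four vertices, then Section~\ref{sec:four}
gives the assertion. From now on, let it have at least five vertices.

Assume that $\Gamma(d)$ is not a star. Each of the conditions (i), (ii), (iii)
implies that all pencil tuples dividing $d$ are hyperplatonic. For~(i), this
is Proposition~\ref{prop:pencil}. For~(ii) and~(iii), use that these tuples
divide $e$. By Lemma~\ref{lem:graph}, we obtain that $d=e$ is $(2,2,2,2,2)$
or $(2,2,2,3,3)$. For these two tuples, all three conditions hold, by
Remark~\ref{rem:mds}~(ii).

Finally, let $\Gamma(d)$ be a star. By Lemma~\ref{lem:star}, conditions~(ii)
and~(iii) hold, and we have to verify~(i). We have
$d = (q_1 \cdots q_s,q_1,\ldots,q_s)$ with pairwise coprime $q_i$.
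Any nonzero $\alpha \in M(d)$ has a conjugate whose nonzero entries of
positive index are the numbers $1/o_i$. If $d$ is not exceptional, then these
have sum at most one, and so the sum of all entries is one. If $d$ is
exceptional, then $A$ is very general. In both cases, Lemma~\ref{lem:NL} and
Remark~\ref{rem:hodge} show that $Y(d)$ and $Y(e)$ have the same Picard
number. By Remark~\ref{rem:mds}, the tuple $d$ is admissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL}
M.~Artebani, J.~Hausen, A.~Laface:
On Cox rings of K3 surfaces.
Compos. Math. 146 (2010), 964--998.

\bibitem{ABHW}
I.~Arzhantsev, L.~Braun, J.~Hausen, M.~Wrobel:
Log terminal singularities, platonic tuples and iteration of Cox rings.
Eur. J. Math. 4 (2018), 242--312.

\bibitem{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface:
Cox rings. Cambridge Studies in Advanced Mathematics 144,
Cambridge University Press, 2015.

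\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan:
Existence of minimal models for varieties of log general type.
J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{Br}
L.~Braun:
Gorensteinness and iteration of Cox rings for Fano type varieties.
arXiv:1903.07996.

\bibitem{BM}
L.~Braun, J.~Moraga:
Iteration of Cox rings of klt singularities.
arXiv:2103.13524.

\bibitem{EV}
H.~Esnault, E.~Viehweg:
Lectures on vanishing theorems. DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{FPP}
F.~Fallucca, R.~Pignatelli, F.~Polizzi:
The Picard number of fibred Mori dream surfaces.
arXiv:2608.29485.

\bibitem{Fl}
H.~Flenner:
Divisorenklassengruppen quasihomogener Singularit\"aten.
J. Reine Angew. Math. 328 (1981), 128--160.

\bibitem{Ga}
G.~Gagliardi:
Luna--Vust invariants of Cox rings of spherical varieties.
J. Algebra (2019).

\bibitem{GH}
P.~Griffiths, J.~Harris:
Infinitesimal variations of Hodge structure II: an infinitesimal invariant
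of Hodge classes.
Compositio Math. 50 (1983), 207--265.

\bibitem{SGA2}
A.~Grothendieck:
Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz
locaux et globaux (SGA~2). North-Holland, 1968.

\bibitem{Ha}
H.~Hamm:
Lokale topologische Eigenschaften komplexer R\"aume.
Math. Ann. 191 (1971), 235--252.

\bibitem{HHW}
J.~Hausen, C.~Hische, M.~Wrobel:
On torus actions of higher complexity.
arXiv:1802.00417.

\bibitem{HS}
J.~Hausen, H.~S\"u{\ss}:
The Cox ring of an algebraic variety with torus action.
Adv. Math. 225 (2010), 977--1012.

\bibitem{HW}
J.~Hausen, M.~Wrobel:
On iteration of Cox rings.
arXiv:1704.06523.

\bibitem{Ok}
S.~Okawa:
On images of Mori dream spaces.
Math. Ann. 364 (2016), 1315--1342.

\bibitem{Sh}
T.~Shioda:
On the Picard number of a Fermat surface.
J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1982), 725--734.

\bibitem{Te}
T.~Terasoma:
Infinitesimal variation of Hodge structures and the weak global Torelli
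theorem for complete intersections.
Ann. of Math. 132 (1990), 213--235.

\bibitem{Ve}
A.~Vezier:
Equivariant Cox ring.
arXiv:2009.08675.

\bibitem{Wr}
M.~Wrobel:
Divisor class groups of rational trinomial varieties.
arXiv:1806.08410.

\bibitem{Za}
O.~Zariski:
The theorem of Riemann--Roch for high multiples of an effective divisor on
an algebraic surface.
Ann. of Math. 76 (1962), 560--615.

\end{thebibliography}

\end{document}
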